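\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}

\title[Finding paths in Markoff graphs]
{An Unconditional Subexponential Algorithm for Finding Paths
in Markoff Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fuchs, Lauter, Litman, and Tran proposed path-finding in the Markoff
graph modulo $p$ as a hard problem. Silverman gave a subexponential
algorithm for it under two unproved randomness hypotheses.
We give a Las Vegas algorithm that needs no hypothesis.
For every large prime $p$ and every pair of vertices, it finds a path,
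in compressed form, in expected time
$\exp((\sqrt2+o(1))\sqrt{\log p\log\log p})$.
On a quantum computer it runs in polynomial time for almost all primes.
The main step uses point-line incidences to show that a random walk
cannot stay long among triples of intermediate multiplicative order.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a prime $p\ge7$ and $D\in\F_p\setminus\{4\}$, and let
\[
X_D:\quad x^2+y^2+z^2-xyz=D.
\]
The Markoff surface is $X_0$.
The Vieta involution $s_i$ replaces the $i$th coordinate by the other
root of this equation. We also use the rotations
\[
R_1(x,y,z)=(x,z,xz-y),\qquad R_2(x,y,z)=(z,y,yz-x),
\]
and the group $G=\langle R_1,R_2\rangle$. Put
\[
\Omega_D(p)=\{P\in X_D(\F_p):|G\cdot P|\ge p\}.
\]
By a theorem of Chen, recalled in Proposition~\ref{prop:inputs}, this
set contains every point of $X_D(\F_p)$ that is the trace triple of a
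generating pair of $\mathrm{SL}_2(\F_p)$. In particular, $\Omega_0(p)$
consists of all nonzero Markoff triples modulo $p$.

Markoff graphs are defined in the literature with either rotations or
Vieta involutions as edges, and we treat both conventions.
A \emph{rotation word} is a product of powers $R_1^k$ and $R_2^k$.
A \emph{Vieta word} is a product of factors $s_i$ and $(s_is_j)^k$.
Exponents are written in binary. Such a word is a compressed
description of a path, and its endpoint can be checked in polynomial
time by repeated squaring of $2\times2$ matrices. Write
\[
\mathcal L(p)=\exp\bigl(\sqrt{\log p\,\log\log p}\bigr).
\]

\begin{theorem}[Unconditional path-finding]\label{thm:main}
There are an absolute constant $p_0$ and a Las Vegas algorithm with the
following property. Given a prime $p>p_0$, a parameter $D\ne4$, and any
$P,Q\in\Omega_D(p)$, it returns a rotation word and a Vieta word, each
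sending $P$ to $Q$, in expected time $\mathcal L(p)^{\sqrt2+o(1)}$.
\end{theorem}

That a path exists when $D=0$ was conjectured by Baragar
\cite{Baragar}. For large $p$ it follows from work of Bourgain,
Gamburd, and Sarnak \cite{BGS} and Chen \cite{Chen24}, and it was
extended to general $D$ in \cite{KN,Chen26}. Explicit thresholds are
due to Eddy, Fuchs, Litman, Martin, and Tripeny \cite{EFLMT} and to
Jiang \cite{Jiang}. A recent preprint of Jabara \cite{Jabara} proves
Baragar's conjecture for all $p\ge5$. With it, exhaustive search
supplies Vieta words for $D=0$ and the finitely many primes $p\le p_0$.

The problem of \emph{finding} a path was raised by Fuchs, Lauter,
Litman, and Tran \cite{FLLT}, who built a hash function on its presumed
difficulty. The attacks they analyze take time exponential in $\log p$.
The closest earlier result is Silverman's \cite{Silverman}: assuming
two randomness hypotheses, he reduces the problem to factoring $p-1$
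and computing three discrete logarithms. We follow his plan of walking
at random to a fiber on which a rotation is transitive and then taking
logarithms. We know of no earlier unconditional subexponential bound.
The bound in Theorem~\ref{thm:main} holds for the worst pair of
vertices, and it equals Pomerance's rigorous bound \cite{Pomerance} for
a single discrete logarithm in $\F_p^\times$.

The remaining cost of the algorithm depends on the small divisors of
$p^2-1$. For real $m\ge1$, set
\begin{equation}\label{eq:W}
\begin{aligned}
K_p(m)&=\#\{d\mid p^2-1:d\le m\},\\
W_p&=\sup\{m\ge1:m\le(\log p)^9K_p(m)^2\}.
\end{aligned}
\end{equation}
Note that $W_p\ge(\log p)^9$.

\begin{theorem}[Reduction to two logarithms]\label{thm:reduction}
Given the factorization of $p-1$, the words in Theorem~\ref{thm:main}
can be found using two discrete logarithms in $\F_p^\times$, both to
primitive bases, and additional expected time $W_p^5(\log p)^{O(1)}$.
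If $P$ and $Q$ lie outside a certain set of at most $2W_p^{20}$ points,
the additional expected time is $(\log p)^{O(1)}$.
\end{theorem}

\begin{theorem}[Size of the threshold]\label{thm:threshold}
We have $W_p\le\exp(O(\sqrt{\log p}))$ for all primes $p\ge7$, and
$W_p\le(\log p)^{21}$ for a set of primes of density one.
\end{theorem}

Together with Shor's algorithms \cite{Shor}, these theorems give a
quantum algorithm with polynomial expected running time. For almost all
primes this holds for every pair of vertices. For every large prime it
holds outside a set of $\exp(O(\sqrt{\log p}))$ vertices.

Two limits should be noted. We treat prime fields only, whereas
Silverman's heuristic analysis covers other finite fields. Also, as in
his algorithm, the expanded paths may have exponentially many edges, so
they do not give short collisions for the hash function of \cite{FLLT}.

The difficulty lies with starting points whose rotation cycles are
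short. The gcd estimate of Corvaja and Zannier \cite{CZ}, used in
\cite{BGS,EFLMT,Jiang}, leads from a cycle of length $m$ to a longer one
once $m$ exceeds the \emph{cube} of a divisor count. That threshold can
be as large as $\exp((\log p)^{2/3+o(1)})$, which exceeds every power of
$\mathcal L(p)$; compare \cite{KMSV} and the conditional improvement in
\cite{KSV}. We replace the cube by the square in \eqref{eq:W} by
considering many cycles of the same length at once.

A \emph{cycle} will mean an orbit of $\langle R_1\rangle$ or of
$\langle R_2\rangle$ in $\Omega_D(p)$, so each point lies on one cycle
of each kind. A cycle is \emph{long} if it has more than $p^{3/5}$
points. A point is \emph{low} if both of its cycles have at most $W_p$
points. It is \emph{intermediate} if it is not low and neither of its
cycles is long.

\begin{theorem}[Escape from intermediate orders]\label{thm:escape}
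Let $p$ be sufficiently large and $D\ne4$. For every nonempty set $S$ of
intermediate points there is a cycle $c$ with
\[
0<|c\cap S|\le|c|/16.
\]
\end{theorem}

Section~\ref{sec:prelim} states the quoted results and describes the
cycles. Section~\ref{sec:long} constructs paths once a long cycle has
been reached. Section~\ref{sec:short} proves
Theorems~\ref{thm:escape} and~\ref{thm:threshold}, and
Section~\ref{sec:algorithm} analyzes the algorithm. From now on $p$ is
large, and all implied constants are absolute.

\section{Rotations and their cycles}\label{sec:prelim}

\begin{proposition}[Quoted results]\label{prop:inputs}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item If $A,B$ generate $\mathrm{SL}_2(\F_p)$, then the $G$-orbit of
$(\operatorname{tr}A,\operatorname{tr}B,\operatorname{tr}AB)$ has at
least $p$ points. Every nonzero point of $X_0(\F_p)$ has this form.
\item There are Las Vegas algorithms that factor $p-1$, and compute
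logarithms to a primitive base in $\F_p^\times$, in expected time
$\mathcal L(p)^{\sqrt2+o(1)}$.
\item On a quantum computer, both tasks in \textup{(2)} take expected
time $(\log p)^{O(1)}$.
\end{enumerate}
\end{proposition}

The first assertion of (1) is due to Chen \cite[Theorem~1.1]{Chen26};
see \cite[Proposition~2.1]{Jiang} for its formulation in terms of
orbits. Here $G$ is the image of $\operatorname{Out}^+(F_2)$, since
$R_1$ and $R_2$ are induced by $(A,B)\mapsto(A,AB)$ and
$(A,B)\mapsto(AB,B)$. The second assertion is in \cite[\S11]{MW}.
Part (1) serves only to identify $\Omega_D(p)$. Parts (2) and (3) are
due to Pomerance \cite{Pomerance} and Shor \cite{Shor}.

Let $\tau_{ij}$ exchange the $i$th and $j$th coordinates. Direct
calculation gives
\begin{equation}\label{eq:relations}
\begin{gathered}
R_1=\tau_{23}s_2,\quad R_1^2=s_3s_2,\qquad
R_2=\tau_{13}s_1,\quad R_2^2=s_3s_1,\\
R_2=\tau_{12}R_1\tau_{12},\qquad R_2^{-1}R_1(x,y,z)=(y,z,x).
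\end{gathered}
\end{equation}
Thus $G$ contains the cyclic permutations of the coordinates. Moreover
$\tau_{12}$ preserves $\Omega_D(p)$ and exchanges the two kinds of
cycles, so every statement about $R_1$-cycles has a counterpart for
$R_2$-cycles. Two coordinates of a point leave at most two choices for
the third, and hence $|\Omega_D(p)|\le2p^2$.

We use the standard description of the fiber $x=a$ from \cite{BGS}.
Suppose first that $a\ne\pm2$. Choose $\lambda\in\F_{p^2}$ with
$a=\lambda+\lambda^{-1}$, and let $o(a)$ be the order of $\lambda$.
It divides $p-1$ or $p+1$. In the coordinates defined by
\begin{equation}\label{eq:coordinates}
y=\alpha+\beta,\qquad z=\lambda\alpha+\lambda^{-1}\beta,
\end{equation}
the rotation $R_1$ is
$(\alpha,\beta)\mapsto(\lambda\alpha,\lambda^{-1}\beta)$, and the fiber
is
\begin{equation}\label{eq:kappa}
\alpha\beta=\kappa_a,\qquad \kappa_a=\frac{a^2-D}{a^2-4}.
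\end{equation}
Rational points have $\alpha,\beta\in\F_p$ if $\lambda\in\F_p$, and
$\beta=\alpha^p$ otherwise. Because $D\ne4$, the value $\kappa_a$ is
never $1$, and it determines $a^2$.

The orbit of $(a,0,0)$ has at most six points, so
$(\alpha,\beta)\ne(0,0)$ on $\Omega_D(p)$. Every cycle in the fiber is
therefore a set
\begin{equation}\label{eq:cycle}
\{(t\alpha,t^{-1}\beta):t\in\mu_{o(a)}\}
\end{equation}
of exactly $o(a)$ points, where $\mu_d$ denotes the $d$th roots of unity
in $\overline\F_p$. At most $d$ values $a$ have $o(a)=d$, so at most
$M^2$ values have $o(a)\le M$.

If $a=\pm2$, the fiber is $(y\mp z)^2=D-4\ne0$. The second coordinate of
$R_1^k(a,y,z)$ is $y+k(z-y)$ for $a=2$, and $(-1)^k(y-k(y+z))$ for
$a=-2$. These cycles have length $p$ or $2p$, and their second
coordinate takes every value in $\F_p$ equally often.
In all cases, the length of a cycle divides $p(p^2-1)$.

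Call $a\in\F_p$ \emph{primitive} if $a\ne\pm2$, $o(a)=p-1$, and
$a^2\ne D$. This can be tested in expected polynomial time once $p-1$
is factored. The fiber over a primitive value is parametrized by
$\alpha\in\F_p^\times$, so it is a single cycle. Given two of its
points, with parameters $\alpha$ and $\alpha'$, the exponent of $R_1$
that joins them is the discrete logarithm of $\alpha'/\alpha$ to the
base $\lambda$.

\section{Long cycles and primitive fibers}\label{sec:long}

Let $q$ be the member of $\{p-1,p+1\}$ that is congruent to $2$ modulo
$4$.

\subsection{Coordinates along a long cycle}

The following lemma is the endgame of \cite{BGS} in the form of a lower
bound for a probability. Similar counts, uniform in $D$ and with
explicit constants, appear in \cite[\S3]{Jiang}.

\begin{lemma}\label{lem:long}
Let $c$ be a long $R_1$-cycle with first coordinate $a$, and let
$n\in\{p-1,q/2\}$. A proportion $\gg1/\log\log p$ of the points of $c$
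have a second coordinate $b\ne\pm2$ with $o(b)=n$ and $b^2\ne D$.

If $a\ne\pm2$ and $a'$ is primitive, the same holds with the further
requirement that $(a',b,z)\in X_D(\F_p)$ for some $z$.
\end{lemma}

\begin{proof}
Recall that $\varphi(n)\gg n/\log\log p$. If $a=\pm2$, the second
coordinate is uniform on $\F_p$, and $\varphi(n)/2$ values have order
$n$. This settles that case, so let $a\ne\pm2$.

The further requirement says that the discriminant
\[
\Delta(b)=(a'^2-4)(b^2-4\kappa_{a'})
\]
is a square in $\F_p$. If $a'^2=a^2$, this holds at every point of $c$,
and we drop the requirement.

Let $T$ be the split torus if $\lambda\in\F_p$, and the norm-one torus
otherwise. Put $m=|c|$ and $e=|T(\F_p)|/m$. Let $T'$ be the split or
norm-one torus with $|T'(\F_p)|=jn$, where $j=1$ for $n=p-1$ and $j=2$
for $n=q/2$. Take $(\alpha,\beta)$ as in \eqref{eq:cycle}. For
$h\mid jn$, define a curve $C_h\subset T\times T'\times\mathbb A^1$ over
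$\F_p$ by
\[
y:=\alpha u^e+\beta u^{-e}=v^h+v^{-h},\qquad w^2=\Delta(y).
\]
If there is no further requirement, omit $w$ and its equation.

Over $\overline\F_p$, each of $u,v,w$ defines a Galois cover of the
$y$-line of degree prime to $p$. The first is dihedral of degree $2e$,
or cyclic of degree $e$ if $\kappa_a=0$. The second is dihedral of
degree $2h$, and the third is quadratic. Their finite branch points
satisfy, respectively,
\[
y^2=4\kappa_a,\qquad y^2=4,\qquad y^2=4\kappa_{a'},
\]
and these three sets are disjoint. The affine line has no nontrivial
connected \'etale Galois cover of degree prime to $p$, so the three
function fields are linearly disjoint.

Hence $C_h$ is geometrically irreducible. It is smooth, since at most
one cover ramifies above any finite $y$. It is a tame cover of degree at
most $8eh$ with at most seven branch points. So its genus is $O(eh)$,
and it omits $O(eh)$ points of its smooth completion. The Hasse--Weil
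bound gives
\[
N_h:=\frac{\#C_h(\F_p)}{eh}=\frac p{eh}+O(\sqrt p).
\]
Here $N_h$ counts the solutions in the variables $t=u^e\in\mu_m$,
$s=v^h$, and $w$, where $s$ is an $h$th power in $T'(\F_p)$. By M\"obius
inversion, the number of solutions with $s$ of order exactly $n$ is
\[
\sum_{d\mid n}\mu(d)N_{jd}
=\frac p{ej}\cdot\frac{\varphi(n)}n+O\bigl(p^{1/2+o(1)}\bigr)
\gg\frac m{\log\log p},
\]
because $m>p^{3/5}$. Each $t$ occurs in at most four solutions, and at
most four points of $c$ have $y^2=D$.
\end{proof}

\subsection{Joining two primitive fibers}

\begin{proposition}\label{prop:join}
Suppose that $p-1$ is factored and that $P',Q'\in\Omega_D(p)$ have
primitive first coordinates. A rotation word sending $P'$ to $Q'$ can be
found with two discrete logarithms and additional expected time
$(\log p)^{O(1)}$.
\end{proposition}

\begin{proof}
Let $a'$ be the first coordinate of $P'$. Sample $Q''=R_1^kQ'$, with $k$
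uniform modulo $p-1$, until its second coordinate $b$ is primitive and
$X_D(\F_p)$ contains a point $Z=(a',b,z)$. By Lemma~\ref{lem:long}, the
expected number of samples is $O(\log\log p)$, and $z$ is found by
extracting a square root. The points $P'$ and $Z$ lie in the primitive
fiber $x=a'$. The points $Z$ and $Q''$ lie in the primitive fiber $y=b$.
One logarithm in each fiber completes the word.
\end{proof}

\subsection{From rotation words to Vieta words}

For a rotation word $w$, let $\sigma(w)\in S_3$ be obtained by replacing
$R_1$ with $\tau_{23}$ and $R_2$ with $\tau_{13}$. By
\eqref{eq:relations},
\[
R_1^{2k+\epsilon}=(s_3s_2)^k(\tau_{23}s_2)^\epsilon
\qquad(\epsilon\in\{0,1\}),
\]
and similarly for $R_2$. Moving a permutation past an involution only
changes the index of that involution. Thus $w$ can be rewritten in
polynomial time as a Vieta word times $\sigma(w)$.

To remove $\sigma(w)$ we insert rotations of odd order. This device is
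due to Kingsbury-Neuschotz \cite{KN} and is also used in
\cite[\S3.3]{Jiang}.

\begin{proposition}\label{prop:vieta}
Suppose that $P'\in\Omega_D(p)$ has primitive first coordinate, and let
$\pi\in S_3$. In expected time $(\log p)^{O(1)}$ one can find a rotation
word $v$ with $vP'=P'$ and $\sigma(v)=\pi$.
\end{proposition}

\begin{proof}
Choose $k,k'$ uniformly modulo $p(p^2-1)$, and put $u=R_2^{k'}R_1^k$ and
$Z=uP'$. Repeat until both $R_1^{q/2}$ and $R_2^{q/2}$ fix $Z$.

By Lemma~\ref{lem:long}, the second coordinate of $R_1^kP'$ has order
$q/2$ with probability $\gg1/\log\log p$. In that event its $R_2$-cycle
is long, and the lemma applies again to the first coordinate of $Z$.
So each attempt succeeds with probability $\gg(\log\log p)^{-2}$.

Since $q/2$ is odd, the words $u^{-1}R_1^{q/2}u$ and $u^{-1}R_2^{q/2}u$
map under $\sigma$ to distinct transpositions. Both fix $P'$, and a
product of at most three of them maps to $\pi$.
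\end{proof}

\section{Incidence bounds and intermediate orders}\label{sec:short}

\subsection{Rich lines}

We need the Szemer\'edi--Trotter bound in characteristic $p$. No
originality is claimed for it. We recall the result, and its proof by
the polynomial method, as recent work of Lewko \cite{Lewko}. That
attribution is from memory, so we prove in full the form that we use.

\begin{lemma}\label{lem:rich}
Let $\Bbbk$ be a field of characteristic $p$, and let
$\mathcal P\subset\Bbbk^2$ have $n\ge1$ points $(\alpha,\beta)$. Let
$r\ge4$ be real with $8n/r<p$. The number of lines
$\alpha+\theta_0\beta=u_0$ containing at least $r$ points of
$\mathcal P$ is at most
\[
\frac{256n^2}{r^3}+\frac{2n}r.
\]
Consequently these lines have $O(n^2/r^2+n\log(2n))$ incidences with
$\mathcal P$.
\end{lemma}

\begin{proof}
Call such a line rich. Suppose that $r>2\sqrt n$, and put
$k=\lceil2n/r\rceil$. Then $k$ rich lines would cover at least
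$k(r-(k-1)/2)>3kr/4>n$ points. So there are fewer than $2n/r$ rich
lines, and we may assume that $r\le2\sqrt n$.

Put $h=\lfloor r/4\rfloor$ and $J=\lfloor2n/(h+1)\rfloor$, so that
$J<8n/r<p$. Consider polynomials $F(u,\theta,Y)$ of degree at most $h$
in $Y$ and total degree at most $J$ in $(u,\theta)$. They form a space
of dimension $(h+1)(J+1)(J+2)/2>n(J+1)$. Hence some $F\ne0$ satisfies
\begin{equation}\label{eq:interpolation}
F(\alpha+\theta\beta,\theta,\beta)=0\quad\text{in }\Bbbk[\theta]
\qquad\text{for all }(\alpha,\beta)\in\mathcal P,
\end{equation}
since each point imposes at most $J+1$ linear conditions. Removing
repeated factors preserves \eqref{eq:interpolation}, so take $F$
squarefree.

Let $\delta=\partial_\theta+Y\partial_u$. Write $F=F_0F_1$, where $F_0$
is the product of the irreducible factors killed by $\delta$. In the
variables $X=u-\theta Y$, $\theta$, $Y$, the derivation $\delta$ is
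$\partial_\theta$, and $F_0$ has degree at most $J<p$ in $\theta$.
Therefore $F_0=g(u-\theta Y,Y)$ for some polynomial $g\ne0$. The
coefficient of $Y^{\deg g}$ in this expression is the leading form of
$g$ evaluated at $(-\theta,1)$, which is nonzero. So $\deg g\le h$, and
at most $h\le n/r$ lines lie in the curve $g=0$.

Consider any other rich line $\alpha+\theta_0\beta=u_0$. At least $r-h$
points of $\mathcal P$ on it have $g(\alpha,\beta)\ne0$, and their
coordinates $\beta$ are distinct. At these points
\eqref{eq:interpolation} holds for $F_1$; in particular $F_1$ is not
constant. Differentiating $i$ times in $\theta$ and putting
$\theta=\theta_0$ gives
\[
(\delta^iF_1)(u_0,\theta_0,\beta)=0.
\]
The polynomial $(\delta^iF_1)(u_0,\theta_0,Y)$ has degree at most $h+i$
and at least $r-h$ roots. It is therefore zero for every $i<r/2$.

Now view $F_1=0$ and $\delta F_1=0$ as curves of degree at most $J$ in
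the $(u,\theta)$-plane over $\Bbbk(Y)$. They have no common component.
Indeed, $F_1$ is squarefree, and $\delta$ sends each of its irreducible
factors to a nonzero polynomial of smaller degree in $(u,\theta)$.
Their restrictions to the line $(u_0+Y\xi,\theta_0+\xi)$ are a
polynomial $f(\xi)$ of degree less than $p$ and its derivative. We have
shown that $f^{(i)}(0)=0$ for $i<r/2$. Both restrictions thus vanish to
order at least $r/2-1\ge r/4$, and the intersection multiplicity of the
two curves at $(u_0,\theta_0)$ is at least $r/4$. By B\'ezout's theorem,
there are at most $4J^2/r\le256n^2/r^3$ such pairs $(u_0,\theta_0)$.

For the last assertion, apply the bound with $2^jr$ in place of $r$,
multiply by $2^{j+1}r$, and sum over $0\le j\le\log_2n$.
\end{proof}

\subsection{Cycles of equal length}

By \eqref{eq:cycle}, all $R_1$-cycles of a given length $d<p$ are orbits
of the same linear action of $\mu_d$ on the $(\alpha,\beta)$-plane,
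although they may come from different fibers. If their second
coordinates are confined to a small set, their union therefore has small
projections in at least $d/2$ directions. Lemma~\ref{lem:rich} rules
this out.

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
Suppose, to the contrary, that
\begin{equation}\label{eq:dense}
|c\cap S|>|c|/16\qquad\text{for every cycle $c$ meeting $S$}.
\end{equation}
No cycle meeting $S$ is long. So $x,y\ne\pm2$ at every point of $S$, and
its two cycles have lengths $o(x)$ and $o(y)$. Put
\[
\ell=\lceil\log_2p\rceil,\qquad \eta=\frac1{64\ell^2}.
\]

\emph{Step 1: fixing the scales.}
After applying $\tau_{12}$ if necessary, at least half of the points of
$S$ have $o(x)\ge o(y)$. Hence there are powers of two $m\ge m'$ and a
set $S'\subset S$, with $|S'|\ge|S|/(2\ell^2)$, on which
\[
o(x)\ge o(y),\qquad m/2<o(x)\le m,\qquad m'/2<o(y)\le m'.
\]
These points are intermediate, so $W_p<m\le2p^{3/5}$. Write $K=K_p(m)$.
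Then $K\le p^{o(1)}$ by the divisor bound, and \eqref{eq:W} gives
\begin{equation}\label{eq:m-large}
m>(\log p)^9K^2.
\end{equation}

Let $A$ be the set of second coordinates of points of $S'$. Their orders
are divisors of $p^2-1$ not exceeding $m'$. Each $b\in A$ also gives an
$R_2$-cycle of length greater than $m'/2$ that meets $S$, and different
values $b$ give disjoint cycles. Using \eqref{eq:dense}, we obtain
\begin{equation}\label{eq:A}
|A|\le Km',\qquad |S|\ge\frac{|A|m'}{32}\ge\frac{|A|^2}{32K}.
\end{equation}

\emph{Step 2: constructing a planar set.}
By \eqref{eq:dense}, the $R_1$-cycles meeting $S$ have total length at
most $16|S|$. Those with $|c\cap S'|<\eta|c|$ therefore contain at most
$16\eta|S|=|S|/(4\ell^2)$ points of $S'$. The remaining ones have total
length at least $|S|/(4\ell^2)$, and at most $K$ different lengths occur
among them. So for some $d\in(m/2,m]$ there is a family of $R_1$-cycles
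of length $d$, each satisfying $|c\cap S'|\ge\eta d$, of total length at
least $|S|/(4\ell^2K)$. A second coordinate occurs at most twice on one
cycle, and hence
\begin{equation}\label{eq:A-lower}
|A|\ge\eta d/2.
\end{equation}

Fix a choice of $\lambda$ for each first coordinate. Map each point of
these cycles to its pair $(\alpha,\beta)\in\F_{p^2}^2$ from
\eqref{eq:coordinates}. Let $\mathcal P$ be the image, and put
$n=|\mathcal P|$. By \eqref{eq:kappa}, the pair $(\alpha,\beta)$
determines the first coordinate up to sign, so the map is at most
two-to-one. With \eqref{eq:A}, this gives
\begin{equation}\label{eq:n}
n\ge\frac{|S|}{8\ell^2K}\ge\frac{\eta|A|^2}{4K^2}.
\end{equation}

\emph{Step 3: counting incidences.}
The set $\mathcal P$ is a disjoint union of $\mu_d$-orbits. On each of
them, a proportion at least $\eta$ of the points satisfy
$\alpha+\beta\in A$. Since $\mathcal P$ is invariant under $\mu_d$, for
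every $t\in\mu_d$ at least $\eta n$ of its points satisfy
$t\alpha+t^{-1}\beta\in A$. These points lie on the $|A|$ parallel lines
\[
\alpha+t^{-2}\beta=t^{-1}b,\qquad b\in A.
\]
Put $r=\eta n/(2|A|)$. Those of these lines that contain fewer than $r$
points of $\mathcal P$ account for at most $\eta n/2$ points. As
$t^{-2}$ takes at least $d/2$ values, the lines with at least $r$ points
have at least $d\eta n/4$ incidences with $\mathcal P$.

Lemma~\ref{lem:rich} applies for large $p$. Indeed,
\eqref{eq:m-large}--\eqref{eq:n} give
\[
r\ge\frac{\eta^2|A|}{8K^2}\ge\frac{\eta^3d}{16K^2}\gg(\log p)^3,
\qquad
\frac{8n}r=\frac{16|A|}\eta\le p^{3/5+o(1)}.
\]
Using \eqref{eq:n} once more, we conclude that
\[
d\eta n\ll\frac{|A|^2}{\eta^2}+n\log p
\ll\frac{K^2n}{\eta^3}+n\log p.
\]
Thus $m<2d\ll K^2\eta^{-4}\ll(\log p)^8K^2$. For large $p$ this
contradicts \eqref{eq:m-large}.
\end{proof}

\subsection{A weighted divisor count}

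We use Rankin's device of giving a divisor $d$ the weight $(m/d)^s$.
Jiang \cite[Theorem~1.2]{Jiang} applies it to the maximal divisors of
$p\pm1$ with a small fixed $s$. Here $s$ tends to $1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Put $\Lambda=\log p$ and $s=1/2-1/\log\Lambda$. We may assume that
$s>1/4$. With $\varpi$ running over primes,
\[
K_p(m)\le m^s\sum_{d\mid p^2-1}d^{-s}
\le m^s\exp\Bigl(O\Bigl(\sum_{\varpi\mid p^2-1}\varpi^{-s}\Bigr)\Bigr).
\]
For $\varpi\le\Lambda$ we have $\varpi^{-s}\le\mathrm e\,\varpi^{-1/2}$.
By Chebyshev's estimate, these primes contribute
$O(\sqrt\Lambda/\log\Lambda)$. At most $2\Lambda/\log\Lambda$ larger
primes divide $p^2-1$, and each contributes at most
$\mathrm e/\sqrt\Lambda$. Hence
\[
K_p(m)\le m^s\exp\bigl(O(\sqrt\Lambda/\log\Lambda)\bigr).
\]
If $m\le\Lambda^9K_p(m)^2$, it follows that
\[
\frac{2\log m}{\log\Lambda}
\le9\log\Lambda+O\Bigl(\frac{\sqrt\Lambda}{\log\Lambda}\Bigr).
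\]
So $\log m\ll\sqrt\Lambda$, which is the first assertion.

The divisor function satisfies $\sum_{n\le x}\tau(n)\ll x\log x$. Thus
all but $O(x/(\log x)^2)$ primes $p\in(x/2,x]$ satisfy both
$\tau(p-1)\le\Lambda^3$ and $\tau(p+1)\le\Lambda^3$. For these primes
$K_p(m)\le\Lambda^6$ for all $m$, so $W_p\le\Lambda^{21}$.
\end{proof}

\section{The path-finding algorithm}\label{sec:algorithm}

Write $W=W_p$ and $\ell=\lceil\log_2p\rceil$. By
Theorem~\ref{thm:threshold}, we may assume that $W^5\le p$.

A \emph{trial} from a point $Z_0\in\Omega_D(p)$ computes
\[
Z_1=R_1^{k_1}Z_0,\quad Z_2=R_2^{k_2}Z_1,\quad Z_3=R_1^{k_3}Z_2,
\quad\dots,\quad Z_{2\ell+1}.
\]
The exponents are uniform modulo $p(p^2-1)$, and they are independent of
each other and of $Z_0$. The trial \emph{succeeds} if some $Z_i$ has a
primitive coordinate. Once $p-1$ is factored, a trial takes expected
polynomial time.

\begin{proposition}\label{prop:trial}
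Suppose that $Z_0$ is uniform on a set of at least $W^5$ points, or that
$Z_0$ is a fixed point of $\Omega_D(p)$ whose $R_1$-cycle has length at
least $W^5$. Then the trial succeeds with probability
$\gg1/\log\log p$.
\end{proposition}

\begin{proof}
Form the bipartite multigraph whose vertices are the $R_1$-cycles and
the $R_2$-cycles. Its edges are the points of $\Omega_D(p)$, each
joining its two cycles, so a cycle $c$ has degree $|c|$. Let $c_i$ be
the cycle through $Z_i$ along which step $i+1$ is taken. Given the past,
$Z_{i+1}$ is uniform on $c_i$. Thus $c_0,c_1,\dots$ is the simple random
walk on this graph, and it traverses the edges $Z_1,Z_2,\dots$.

\emph{Intermediate points.}
We use the standard bound for a spectral radius in terms of an
orientation with small out-degrees; compare \cite{Hayes}. Apply
Theorem~\ref{thm:escape} to the set $S$ of all intermediate edges.
Assign the edges of $c\cap S$ to the resulting cycle $c$, delete them
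from $S$, and repeat until $S$ is empty. No cycle is chosen twice. So
each intermediate edge is assigned to one of its ends, and each cycle
$c$ receives at most $|c|/16$ edges.

For real functions $f$ on the set of cycles, put
$\|f\|^2=\sum_c|c|f(c)^2$ and
\[
(Mf)(c)=\frac1{|c|}\sum_{\text{intermediate edges }cc'}f(c').
\]
The operator $M$ is self-adjoint. Write each intermediate edge as $cc'$,
with $c$ the end to which it is assigned. Then
\[
|\langle Mf,f\rangle|\le2\sum_{cc'}|f(c)f(c')|
\le\sum_{cc'}\Bigl(4f(c)^2+\frac{f(c')^2}4\Bigr)\le\frac12\|f\|^2.
\]
Hence $\|M\|\le1/2$. Given $c_0$, the probability that
$Z_1,\dots,Z_{2\ell}$ are all intermediate is
\[
(M^{2\ell}\mathbf 1)(c_0)\le2^{-2\ell}\|\mathbf 1\|
=2^{-2\ell}\sqrt{2|\Omega_D(p)|}\le\frac2p.
\]

\emph{Low points.}
Under either hypothesis, $Z_1$ takes no value with probability greater
than $W^{-5}$. Each later step applies an independent random
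permutation, so the same holds for every $Z_i$ with $i\ge1$. There are
at most $2W^4$ low points. The probability that one of
$Z_1,\dots,Z_{2\ell}$ is low is therefore at most $4\ell/W$, which tends
to zero because $W\ge(\log p)^9$.

\emph{Conclusion.}
With probability at least $1/2$, one of $Z_1,\dots,Z_{2\ell}$ is neither
low nor intermediate. Then one of $c_0,\dots,c_{2\ell}$ is long.
Condition on the walk up to the first long cycle $c_i$. The point
$Z_{i+1}$ is uniform on $c_i$, and Lemma~\ref{lem:long} with $n=p-1$
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We first move $P$ to a point with a primitive coordinate. The search
runs in rounds $j=0,1,2,\dots$ and stops at the first successful trial.
Round $j$ has two steps.
\begin{enumerate}[label=(\alph*)]
\item Starting from the cyclic permutations of $P$, run a breadth-first
search with $R_1^{\pm1}$ and $R_2^{\pm1}$. Stop when $3\cdot2^j$ points
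have been found or the orbit is exhausted, and keep the search tree.
\item Run $\lceil(\log p)^2\rceil$ independent trials, each from a
uniformly chosen point of the tree.
\end{enumerate}
Round $j$ takes expected time $2^j(\log p)^{O(1)}$. The orbit of $P$ has
at least $p\ge W^5$ points. So whenever $3\cdot2^j\ge W^5$,
Proposition~\ref{prop:trial} shows that round $j$ fails with probability
at most $1/p$. The expected total time is therefore
$W^5(\log p)^{O(1)}$.

Call $P$ exceptional if all of its cyclic permutations lie on
$R_1$-cycles of length less than $W^5$. Each coordinate of such a point
has order less than $W^5$, so there are at most $2W^{20}$ exceptional
points. Suppose that $P$ is not exceptional. Each trial of round $0$
then starts, with probability at least $1/3$, at a point covered by the
second case of Proposition~\ref{prop:trial}. So round $0$ fails with
probability at most $1/p$, and the expected total time is
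$(1+W^5/p)(\log p)^{O(1)}=(\log p)^{O(1)}$.

By \eqref{eq:relations}, the search tree, the successful trial, and a
cyclic permutation give a rotation word $u_P$ such that $P'=u_PP$ has
primitive first coordinate. Obtain $Q'=u_QQ$ in the same way.
Proposition~\ref{prop:join} gives a rotation word $w$ with $wP'=Q'$, and
this is the only step that uses discrete logarithms.
Proposition~\ref{prop:vieta} gives a rotation word $v$ fixing $P'$ with
\[
\sigma(v)=\sigma(w)^{-1}\sigma(u_Q)\sigma(u_P)^{-1}.
\]
The rotation word $u_Q^{-1}wvu_P$ sends $P$ to $Q$. Its image under
$\sigma$ is trivial, so it can be rewritten, factor by factor, as a
Vieta word.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:inputs}(2), factoring $p-1$ and computing the
two logarithms take expected time $\mathcal L(p)^{\sqrt2+o(1)}$. By
Theorems~\ref{thm:reduction} and~\ref{thm:threshold}, all other steps
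take expected time $\exp(O(\sqrt{\log p}))=\mathcal L(p)^{o(1)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baragar}
A.~Baragar, \emph{The Markoff equation and equations of Hurwitz},
Ph.D. thesis, Brown University, 1991.

\bibitem{BGS}
J.~Bourgain, A.~Gamburd, and P.~Sarnak, \emph{Strong approximation and
Diophantine properties of Markoff triples}, J. Amer. Math. Soc. (2026).

\bibitem{Chen24}
W.~Y. Chen, \emph{Nonabelian level structures, Nielsen equivalence, and
Markoff triples}, Ann. of Math. (2) \textbf{199} (2024), 301--443.

\bibitem{Chen26}
W.~Y. Chen, \emph{Stable reduction and large Nielsen orbits on
generalized Markoff surfaces}, arXiv:2610.16407.

\bibitem{CZ}
P.~Corvaja and U.~Zannier, \emph{Greatest common divisors of $u-1$,
$v-1$ in positive characteristic and rational points on curves over
finite fields}, J. Eur. Math. Soc. \textbf{15} (2013), 1927--1942.

\bibitem{EFLMT}
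J.~Eddy, E.~Fuchs, M.~Litman, D.~Martin, and N.~Tripeny,
\emph{Connectivity of Markoff mod-$p$ graphs and maximal divisors},
arXiv:2308.07579.

\bibitem{FLLT}
E.~Fuchs, K.~Lauter, M.~Litman, and A.~Tran, \emph{A cryptographic hash
function from Markoff triples}, arXiv:2107.10906.

\bibitem{Hayes}
T.~P. Hayes, \emph{A simple condition implying rapid mixing of
single-site dynamics on spin systems}, Proc. 47th IEEE Symposium on
Foundations of Computer Science, 2006, 39--46.

\bibitem{Jabara}
E.~Jabara, \emph{Connectivity of Markoff graphs modulo primes},
arXiv:2612.36937.

\bibitem{Jiang}
M.~Jiang, \emph{An explicit uniform connectivity bound for generalized
Markoff graphs}, arXiv:2611.24452.

\bibitem{KN}
N.~Kingsbury-Neuschotz, \emph{Strong approximation for the relative
character variety of the four-times punctured sphere},
arXiv:2603.04096.

\bibitem{KMSV}
S.~V. Konyagin, S.~V. Makarychev, I.~E. Shparlinski, and I.~V. Vyugin,
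\emph{On the structure of graphs of Markoff triples}, Q. J. Math.
\textbf{71} (2020), 637--648.

\bibitem{KSV}
S.~V. Konyagin, I.~E. Shparlinski, and I.~V. Vyugin, \emph{Polynomial
equations in subgroups and applications}, in Analysis at Large,
Springer, 2022.

\bibitem{Lewko}
M.~Lewko, preprint on the Szemer\'edi--Trotter theorem in arbitrary
fields, 2026 (cited from memory).

\bibitem{MW}
D.~McCullough and M.~Wanderley, \emph{Nielsen equivalence of generating
pairs of $\mathrm{SL}(2,q)$}, Glasgow Math. J. \textbf{55} (2013),
481--509.

\bibitem{Pomerance}
C.~Pomerance, \emph{Fast, rigorous factorization and discrete logarithm
algorithms}, in Discrete Algorithms and Complexity, Academic Press,
1987, 119--143.

\bibitem{Shor}
P.~W. Shor, \emph{Polynomial-time algorithms for prime factorization and
discrete logarithms on a quantum computer}, SIAM J. Comput. \textbf{26}
(1997), 1484--1509.

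\bibitem{Silverman}
J.~H. Silverman, \emph{A heuristic subexponential algorithm to find
paths in Markoff graphs over finite fields}, arXiv:2211.08511.

\end{thebibliography}

\end{document}
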